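\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*),nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{construction}[definition]{Construction}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{claim}{Claim}
\newenvironment{since}{\par\noindent$\because$\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\C}{\mathscr{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\nCat}{n\text{-}\mathbf{Cat}}
\newcommand{\PMod}{\operatorname{\mathbf{PMod}}}
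\newcommand{\Mod}{\operatorname{\mathbf{Mod}}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{\mathord{\downarrow}}

\title[Elementary proofs of the bounds on decomposition numbers]{Elementary proofs of the syntactic bounds on decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kawase and Nasu proved two theorems that bound the number of regular epimorphisms needed to decompose a strong epimorphism, one for partial Horn theories and one for generalized algebraic theories.
We give short proofs of both by examining the submodel generated by the image of a morphism.
The second proof also shows that their hypothesis on the equational axioms can be omitted.
Finally, we determine the global decomposition number of strict $n$-categories, obtaining the lower bound by a simple induction on $n$.
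\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A homomorphism of groups becomes injective once its domain is divided by its kernel.
For structures with partial operations this can fail: identifying elements may make an operation applicable to new arguments, and the resulting values may need to be identified in turn.
For example, consider the functors
\begin{equation}\label{eq:example}
\bigl(\,0\overset{a}{\underset{b}{\rightrightarrows}}1\quad 1'\xrightarrow{v}2\,\bigr)
\longrightarrow
\bigl(\,0\overset{a}{\underset{b}{\rightrightarrows}}1\xrightarrow{v}2,\ va\ne vb\,\bigr)
\longrightarrow
\bigl(\,0\overset{a}{\underset{b}{\rightrightarrows}}1\xrightarrow{v}2,\ va=vb\,\bigr).
\end{equation}
Dividing by the kernel pair of their composite only glues $1$ to $1'$.
This creates $va$ and $vb$, which are identified by a second quotient.
The number of quotients that a morphism $f$ requires is its \textit{decomposition number} $\delta(f)$.

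Iterated quotients of this kind go back to \cite{Kel69} and were studied in \cite{GU71,MS82,Bor91}.
Two quotients always suffice in $\Cat$ \cite{BBP99}.
Recently, Kawase and Nasu \cite{KN26} showed how to read off such bounds from a presentation of the category, in two main theorems.
The first says that if a partial Horn theory has a \textit{gauge} with values below an ordinal $\gamma$, then $\gamma$ steps suffice; it also covers generalized regular epimorphisms.
The second says that if a generalized algebraic theory is \textit{non-descending} and its sorts have dependency ranks at most $n$, then $n+1$ steps suffice.

We will reprove both results (Theorems~\ref{thm:gauge} and~\ref{thm:gat}).
Let $A=A_0\to A_1\to\cdots$ be the successive quotients associated with $f\colon A\to X$.
Both proofs rest on the familiar fact that each $A_\alpha$ is generated by the image of any earlier stage; compare the description of images in \cite[Section~3.2]{Jac18}.

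For partial Horn theories, this fact lets us write every element of $A_\alpha$ as a term in elements of $A$, such as $va$ in \eqref{eq:example}.
An induction on the gauge then tells us by which stage an equation between such terms, valid in $X$, has been imposed.
This induction is a semantic version of the one in \cite[Section~4.1]{KN26}.
There, one first factorizes $f$, presents its left factor by Horn formulas of large arity using a result of \cite{Kaw26}, and reconstructs the sequence of quotients inside the syntax.
We need none of these steps.

For generalized algebraic theories, the same fact shows that a strong epimorphism which is injective in ranks below $k$ is surjective in ranks up to $k$.
In \eqref{eq:example}, the second quotient is injective on objects, and therefore creates no further morphisms.
It follows that each quotient gains injectivity in one more rank.
This rank-by-rank picture is the motivation offered in the introduction of \cite{KN26}.
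The proof given there goes through reflective subclans, a Grothendieck construction for clan models, a factorization system on clans, and bipushouts of clans, whose existence comes from the theory of accessible 2-categories.
Lemma~\ref{lem:surjective} replaces all of this.
It uses only the half of the non-descending condition that concerns operators, so the resulting theorem allows arbitrary equational axioms.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:number} recalls decomposition numbers.
Sections~\ref{sec:pht} and~\ref{sec:gat}, which are independent of each other, prove the two theorems.
The latter ends by showing that the second bound is attained by strict $n$-categories.
Appendix~\ref{sec:syntax} collects the standard background on the two kinds of theories.
No result of \cite{KN26} is used in our proofs.

\medskip
\noindent\textbf{Conventions and notations.}
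Theories, models, and ordinals are small.
The transition morphisms of a chain $A_\bullet$ are written $A_{\beta,\alpha}\colon A_\beta\to A_\alpha$.
We write $q\perp m$ if every commutative square $mu=vq$ has a unique diagonal filler.
For fixed $m$, the class of such $q$ is closed under transfinite composition.
A \textit{strong epimorphism} is a morphism $q$ with $q\perp m$ for all monomorphisms $m$.
Regular epimorphisms are strong.
We will repeatedly use the following observation.

\begin{remark}\label{rem:extremal}
If $q=mu$ with $m$ monic and $q\perp m$, then $m$ is invertible.
Indeed, the filler of the square $mu=\id\circ q$ is a section of $m$.
\end{remark}

\section{The decomposition number}\label{sec:number}
Let $\C$ be a locally presentable category.

\begin{definition}[Decomposition numbers, {\cite[Section~2.1]{KN26}}]
Let $\E$ be a class of morphisms in $\C$ containing the isomorphisms.
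For a morphism $f$, let $\delta_\E(f)$ be the least ordinal $\gamma$, if there is one, for which $f=m\circ A_{0,\gamma}$, where
\begin{enumerate}
\item $(A_\alpha)_{\alpha\le\gamma}$ is a chain with all $A_{\alpha,\alpha+1}$ in $\E$ and with colimits at limit stages;
\item $e\perp m$ for every $e\in\E$.
\end{enumerate}
The \textit{global} number $\delta_\E(\C)$ is the least strict upper bound of the $\delta_\E(f)$.
When $\E$ is the class of regular epimorphisms, we omit the subscript; in this case (ii) says that $m$ is monic.
\end{definition}

\begin{construction}[The canonical regular sequence]\label{con:canonical}
Given $f\colon A\to X$, put $A_0=A$ and $f_0=f$.
For $k<\omega$, let $A_{k,k+1}\colon A_k\to A_{k+1}$ be the coequalizer of the kernel pair of $f_k$, and let $f_{k+1}\colon A_{k+1}\to X$ be the induced morphism.
\end{construction}

If $f_r$ is monic, then $\delta(f)\le r$ by definition.
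The converse is a special case of a theorem in \cite[Section~2.2]{KN26}.
We need it only for the lower bound in Section~\ref{sec:ncat}.

\begin{lemma}\label{lem:minimal}
If $\delta(f)=r<\omega$, then $f_r$ is monic.
\end{lemma}
\begin{proof}
Write $f=me_r\cdots e_1$ with regular epimorphisms $e_k\colon B_{k-1}\to B_k$ and a monomorphism $m$.
We construct morphisms $\varphi_k\colon B_k\to A_k$ under $A$ and over $X$, starting from $\varphi_0=\id$.
If $e_{k+1}$ is the coequalizer of $(u,v)$, then $f_k\varphi_ku=f_k\varphi_kv$.
Hence $A_{k,k+1}\varphi_k$ coequalizes $(u,v)$ and induces $\varphi_{k+1}$, which lies over $X$ because $e_{k+1}$ is epic.
Now $f_r\varphi_r=m$, so $\varphi_r$ is a monomorphism through which the strong epimorphism $A_{0,r}$ factors.
By Remark~\ref{rem:extremal} it is invertible, and $f_r$ is monic.
\end{proof}

\section{The bound for partial Horn theories}\label{sec:pht}
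Fix a $\kappa$-ary partial Horn theory $\T$ and a \textit{scale} $\Lambda$, that is, a set of Horn formulas $\zeta(z_1,\dots,z_n)$, each in a finite context.

\subsection{Generalized regular epimorphisms}
Each $\zeta\in\Lambda$ gives an epimorphism $e_\zeta\colon\langle\vec z.\top\rangle\to\langle\vec z.\zeta\rangle$ of representing models.
A morphism out of its domain is a tuple, and it factors through $e_\zeta$ exactly when the tuple satisfies $\zeta$.
Thus the generalized regular epimorphisms that \cite{KN26} associates with the $e_\zeta$ are the following.

\begin{definition}[$\Lambda$-regular epimorphisms]
For $h\colon A\to Y$ in $\PMod\T$, put
\[
K(h)=\{(\zeta,a)\mid \zeta\in\Lambda,\ a\text{ is a tuple in }A,\ Y\models\zeta(ha)\}.
\]
A morphism $q\colon A\to B$ is \textit{$\Lambda$-regular} if every $h\colon A\to Y$ with $K(q)\subseteq K(h)$ factors uniquely through $q$.
The class of these morphisms is denoted by $\Reg(\Lambda)$.
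We say that $m\colon M\to N$ \textit{reflects $\Lambda$} if $N\models\zeta(ma)$ implies $M\models\zeta(a)$ for all $\zeta\in\Lambda$ and all tuples $a$.
\end{definition}

If $\Lambda$ consists of the formulas $z_1=z_2$, one for each sort, these are the regular epimorphisms and the monomorphisms, respectively.

\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}
\item If $q$ is $\Lambda$-regular and $m$ reflects $\Lambda$, then $q\perp m$.
\item Every morphism $f$ factors as $f'q$, where $q$ is $\Lambda$-regular and $K(q)=K(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $mu=vq$, then $K(q)\subseteq K(vq)=K(mu)=K(u)$, so $u=dq$ for a unique $d$.
Since $vq$ also factors uniquely through $q$, we have $md=v$.

(ii) Let $q$ be the pushout of $\coprod_{(\zeta,a)\in K(f)}e_\zeta$ along the morphism given by the tuples $a$.
A morphism $h$ factors through $q$ if and only if $K(f)\subseteq K(h)$, and then it does so uniquely.
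Taking $h=q$ and $h=f$ gives $f=f'q$ and $K(q)=K(f)$.
The same universal property now says that $q$ is $\Lambda$-regular.
\end{proof}

\subsection{The upper bound from a gauge}
\begin{definition}[Gauges, {\cite[Section~4.1]{KN26}}]\label{def:gauge}
By a \textit{test} we mean a formula
\[
\theta\ =\ \zeta(\sigma_1,\dots,\sigma_n)\wedge\sigma_1\dn\wedge\dots\wedge\sigma_n\dn,
\]
where $\zeta\in\Lambda$ and the $\sigma_i$ are terms.
Suppose that an ordinal $\sharp\tau$ is assigned to each term $\tau$, and put $\sharp\theta=\max\{0,\sharp\sigma_1,\dots,\sharp\sigma_n\}$.
The assignment is a \textit{$\Lambda$-gauge} if, for each $\tau$, the formula $\tau\dn$ is equivalent modulo $\T$ to the conjunction of a set of tests $\theta$ in the variables of $\tau$, each with $\sharp\theta<\sharp\tau$.
(For $n=0$, see Remark~\ref{rem:closed}.)
\end{definition}

\begin{theorem}[The gauge bound]\label{thm:gauge}
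Let $\gamma>0$ be an ordinal, and suppose that $\T$ has a $\Lambda$-gauge with $\sharp\tau<\gamma$ for all terms $\tau$.
Then $\delta_{\Reg(\Lambda)}(f)\le\gamma$ for every $f\colon A\to X$ in $\PMod\T$.
Hence $\delta_{\Reg(\Lambda)}(\PMod\T)\le\gamma+1$.
\end{theorem}
\begin{proof}
\setcounter{claim}{0}
Starting from $f_0=f$, apply Lemma~\ref{lem:step}(ii) at successor stages and take colimits at limit stages.
This gives a chain $(A_\alpha)_{\alpha\le\gamma}$ with $\Lambda$-regular successor morphisms and a cocone $f_\alpha\colon A_\alpha\to X$.
For $\zeta\in\Lambda$, $\beta<\alpha\le\gamma$, and a tuple $b$ in $A_\beta$, we have
\begin{equation}\label{eq:forced}
X\models\zeta(f_\beta b)\quad\Longrightarrow\quad A_\alpha\models\zeta(A_{\beta,\alpha}b).
\end{equation}
By Lemma~\ref{lem:step}(i), it suffices to show that $f_\gamma$ reflects $\Lambda$.
For a tuple $a$ in $A$, write $a_\alpha$ for its image in $A_\alpha$.

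\begin{claim}\label{cl:generated}
Every element of $A_\gamma$ has the form $\sigma(a_\gamma)$ for a term $\sigma$ and a tuple $a$ in $A$.
\end{claim}
\begin{since}
The elements of this form are closed under the partial operations.
With the induced structure they therefore form a submodel, whose inclusion $m$ reflects all Horn formulas.
The morphism $A_{0,\gamma}$ factors through $m$, and $A_{0,\gamma}\perp m$ by Lemma~\ref{lem:step}(i).
Apply Remark~\ref{rem:extremal}.
\end{since}

\begin{claim}\label{cl:tests}
If $\theta$ is a test with $X\models\theta(fa)$, then $A_\alpha\models\theta(a_\alpha)$ whenever $\sharp\theta<\alpha\le\gamma$.
\end{claim}
\begin{since}
Use induction on $\beta=\sharp\theta$, and write $\theta$ as in Definition~\ref{def:gauge}.
Each $\sigma_i\dn$ is equivalent to a conjunction of tests $\theta'$ with $\sharp\theta'<\beta$.
These hold at $fa$, and hence at $a_\beta$ by induction.
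Thus $b=(\sigma_i(a_\beta))_i$ is defined in $A_\beta$.
Its image $f_\beta b=(\sigma_i(fa))_i$ satisfies $\zeta$, so \eqref{eq:forced} gives the claim.
\end{since}

Now suppose that $X\models\zeta(f_\gamma b)$, where $\zeta\in\Lambda$ and $b$ is a tuple in $A_\gamma$.
By Claim~\ref{cl:generated}, after renaming variables, we can write $b=(\sigma_i(a_\gamma))_i$ for a single tuple $a$.
The test $\theta$ formed from $\zeta$ and the $\sigma_i$ holds at $fa$, and $\sharp\theta<\gamma$ because there are finitely many $\sigma_i$.
Claim~\ref{cl:tests} gives $A_\gamma\models\zeta(b)$.
\end{proof}

\begin{remark}[Closed formulas in a scale]\label{rem:closed}
In \cite{KN26}, the inequality $\sharp\theta<\sharp\tau$ is stated as $\sharp\sigma_i<\sharp\tau$ for all $i$.
The two conditions agree unless $n=0$ and $\sharp\tau=0$.
This degenerate case has to be excluded for the bound to hold.
Take one sort, a nullary relation symbol $P$, and a constant $c$ that is defined exactly when $P$ holds.
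Let $\Lambda=\{P,\ z_1=z_2\}$ and $\sharp=0$, so that $\gamma=1$.
Let $f$ go from the singleton $\{a\}$ in which $P$ fails to the terminal model.
A $\Lambda$-reflecting morphism into the terminal model is invertible, so $\delta_{\Reg(\Lambda)}(f)\le1$ would make $f$ $\Lambda$-regular.
But the inclusion $h\colon\{a\}\to\{a,c\}$ has $K(h)=K(f)$ and does not factor through $f$.
If the degenerate case is admitted, Theorem~\ref{thm:gauge} applies to $1+\sharp$ and gives the bound $1+\gamma$.
\end{remark}

\section{The bound for generalized algebraic theories}\label{sec:gat}
Fix a generalized algebraic theory $\T$.
We write $\Gamma_S$ and $\Gamma_g$ for the contexts in which a sort symbol $S$ and an operator symbol $g$ are declared.

\subsection{Elements and their ranks}
\begin{notation}[Elements of a model]
For a model $M$ and a sort symbol $S$, put $M_S=M(\Gamma_S,\,y:S(\vec x))$, and let $\partial\colon M_S\to M(\Gamma_S)$ be the projection.
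Members of $M_S$ are called \textit{elements of sort $S$}.
For a context morphism $s$, we abbreviate $M(s)(a)$ to $s(a)$.
The condition for a functor $M$ to be a model is that $M()$ is a singleton and that, for each $s\colon\Gamma\to\Gamma_S$, canonically
\begin{equation}\label{eq:model}
M(\Gamma,\,x:S(s))\ \cong\ \{(a,e)\in M(\Gamma)\times M_S\mid s(a)=\partial e\};
\end{equation}
see Appendix~\ref{sec:syntax}.
Thus $a\in M(\Gamma)$ is a tuple of elements, with one entry for each variable of $\Gamma$.
A term $\Gamma\vdash t:S(s)$ has a value $t(a)\in M_S$, namely the image of $a$ under the context morphism $(s,t)$.
Morphisms of models preserve values, the value of a variable is the corresponding entry, and for $u=(t_1,\dots,t_m)$ the entries of $u(a)$ are the $t_i(a)$.
\end{notation}

\begin{definition}[Dependency rank]
The \textit{rank} of a sort symbol $S$ is the least natural number greater than the ranks of all sort symbols in $\Gamma_S$.\footnote{Thus a sort declared in the empty context has rank $0$, as in the proof and the examples of \cite[Section~5.3]{KN26}. The recursive formula displayed there would start at $1$, which gives a weaker reading of the theorem.}
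The rank of a variable, term, or element is that of its sort symbol.
We say that $\T$ has \textit{non-descending operators} if, for every operator symbol $g$, no variable of $\Gamma_g$ has larger rank than the term $g(\vec x)$.
\end{definition}

A theory is non-descending in the sense of \cite{KN26} if it has non-descending operators and its axioms satisfy the analogous condition.

\subsection{The upper bound from dependency ranks}
\begin{lemma}[From injectivity to surjectivity]\label{lem:surjective}
Suppose that $\T$ has non-descending operators.
If a strong epimorphism $q\colon A\to B$ of models is injective on each sort of rank $<k$, then it is surjective on each sort of rank $\le k$.
\end{lemma}
\begin{proof}
\setcounter{claim}{0}
Call a tuple $b\in B(\Gamma)$ \textit{good} if each of its entries of rank $\le k$ lies in the image of $q$.
We show that the good tuples form a submodel.

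\begin{claim}\label{cl:lift}
If all variables of $\Gamma$ have rank $\le k$, every good tuple in $B(\Gamma)$ lifts to $A(\Gamma)$.
\end{claim}
\begin{since}
Use induction on the length of the context, the empty case being trivial.
By induction, a good tuple in $B(\Gamma,\,x:S(s))$ has the form $(qa,qe)$ with $a\in A(\Gamma)$ and $e\in A_S$.
By \eqref{eq:model}, the tuples $s(a),\partial e\in A(\Gamma_S)$ have the same image under $q$.
All their entries have rank $<k$, so $s(a)=\partial e$.
Hence $(a,e)$ is a lift.
\end{since}

\begin{claim}\label{cl:terms}
If $b\in B(\Gamma)$ is good and $t$ is a term of rank $\le k$ in the context $\Gamma$, then $t(b)$ lies in the image of $q$.
\end{claim}
\begin{since}
Use induction on $t$.
For a variable, this is the definition of goodness.
Let $t=g(u)$ with $u=(t_1,\dots,t_m)\colon\Gamma\to\Gamma_g$.
Since operators are non-descending, the variables of $\Gamma_g$, and hence the $t_i$, have rank $\le k$.
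By induction $u(b)$ is good, so $u(b)=qa$ for some $a\in A(\Gamma_g)$ by Claim~\ref{cl:lift}.
Then $t(b)=g(qa)=q(g(a))$.
\end{since}

By Claim~\ref{cl:terms}, context morphisms preserve goodness, so the good tuples form a subfunctor $G\subseteq B$.
The empty tuple is good.
Moreover, a pair $(b,e)\in B(\Gamma,\,x:S(s))$ with $b\in G(\Gamma)$ and $e\in G_S$ is good, since goodness is checked entry by entry.
Thus $G$ inherits \eqref{eq:model} from $B$ and is a model.
As $q$ factors through $G$, Remark~\ref{rem:extremal} gives $G=B$, which is the assertion.
\end{proof}

\begin{theorem}[The dependency bound]\label{thm:gat}
Let $\T$ be a generalized algebraic theory with non-descending operators whose sort symbols have rank at most $n$.
Then $\delta(f)\le n+1$ for every morphism $f$ of models.
Hence $\delta(\Mod\Cl(\T))\le n+2$.
\end{theorem}
\begin{proof}
We show by induction that the morphism $f_k$ of Construction~\ref{con:canonical} is injective on each sort of rank $<k$.
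This is vacuous for $k=0$.
Suppose that it holds for $k$, and put $q=A_{k,k+1}$.
Since $f_k=f_{k+1}q$, the regular epimorphism $q$ is injective in ranks $<k$, and hence surjective in ranks $\le k$ by Lemma~\ref{lem:surjective}.
Any two elements of $A_{k+1}$ of the same sort of rank $\le k$ can therefore be written as $qe$ and $qe'$.
If $f_{k+1}$ identifies them, then $(e,e')$ lies in the kernel pair of $f_k$, so $qe=qe'$.
This completes the induction.
In particular, $f_{n+1}$ is injective on all sorts, hence monic.
\end{proof}

\begin{example}[Descending axioms]
Add to the theory of categories the axiom
\[
x,y:\mathsf{Ob},\ u:\mathsf{Mor}(x,y),\ v:\mathsf{Mor}(y,x)\ \vdash\ x=y:\mathsf{Ob}.
\]
The resulting theory is not non-descending in the sense of \cite{KN26}, but Theorem~\ref{thm:gat} still bounds its global decomposition number by $3$.
The hypothesis on operators cannot be omitted, as the last example in \cite[Section~5.3]{KN26} shows.
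\end{example}

\subsection{Example: strict \texorpdfstring{$n$}{n}-categories}\label{sec:ncat}
The equality $\delta(\nCat)=n+2$ is due to \cite[Section~4.2]{KN26}, where the lower bound comes from $n$-categories specified cell by cell.
We obtain it instead by iterating the gluing of objects in \eqref{eq:example}, a device that also underlies their example in $\Cat$.
We regard $0$-categories as sets and $(n+1)$-categories as categories enriched in $\nCat$.
Kernel pairs are computed on cells, and the monomorphisms are the functors injective on cells.

\begin{lemma}\label{lem:raise}
For every $n$-functor $f\colon A\to X$ with $\delta(f)$ finite, there is an $(n+1)$-functor $F$ with $\delta(F)=\delta(f)+1$.
\end{lemma}
\begin{proof}
In the $(n+1)$-categories below, each $\hom(i,i)$ is the terminal $n$-category $\mathbf 1$, and the other unlisted homs are empty.
For an $n$-functor $h\colon A\to Y$, let $W(h)$ have objects $0,1,2$ and
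\[
\hom(0,1)=A,\qquad\hom(1,2)=\mathbf 1,\qquad\hom(0,2)=Y,
\]
with composition given by $h$.
An $(n+1)$-functor $W(h)\to C$ consists of objects $c_0,c_1,c_2$, a $1$-cell $v\colon c_1\to c_2$, and $n$-functors $u\colon A\to C(c_0,c_1)$ and $w\colon Y\to C(c_0,c_2)$ such that $wh=v_*u$, where $v_*$ is whiskering by $v$.

Let $V$ have objects $0,1,1',2$, with $\hom(0,1)=A$ and $\hom(1',2)=\mathbf 1$.
Let $F\colon V\to W(f)$ send $1'$ to $1$ and act as the identity otherwise.
It identifies only $1$ with $1'$, together with their iterated identities.
A functor $V\to C$ coequalizing its kernel pair is therefore a choice of $(c_0,c_1,c_2,v,u)$, that is, a functor $W(\id_A)\to C$.
So the first canonical quotient of $F$ is $W(A_{0,0})$.

Suppose inductively that $F_{k+1}$ is the functor $W(A_{0,k})\to W(f)$ that acts as $f_k$ on $\hom(0,2)$ and as the identity elsewhere.
A functor out of $W(A_{0,k})$ coequalizes the kernel pair of $F_{k+1}$ exactly when its component $w$ coequalizes that of $f_k$, that is, when $w$ factors (uniquely) through $A_{k+1}$.
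Hence the next quotient is $W(A_{0,k+1})$, and $F_{k+2}$ has the same form.

Thus $F_0$ is not monic, and $F_{k+1}$ is monic if and only if $f_k$ is.
Lemma~\ref{lem:minimal} finishes the proof.
\end{proof}

\begin{theorem}
For every $n\ge0$, we have $\delta(\nCat)=n+2$.
\end{theorem}
\begin{proof}
In the usual generalized algebraic theory of strict $n$-categories, the sort of $k$-cells has rank $k$.
An identity or composition operator producing a $k$-cell has only cells of dimension $\le k$ as arguments.
So Theorem~\ref{thm:gat} gives $\delta(f)\le n+1$ for every $n$-functor $f$.
The map from a two-element set to a singleton has decomposition number $1$, and $n$ applications of Lemma~\ref{lem:raise} turn it into an $n$-functor with decomposition number $n+1$.
\end{proof}

\appendix
\section{Theories and their models}\label{sec:syntax}
\subsection{Partial Horn theories}
We follow \cite{PV07} and, for infinite arities, \cite{Kaw26}.
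Let $\kappa$ be an infinite regular cardinal.
A $\kappa$-ary signature has a set of sorts, together with function and relation symbols of arities less than $\kappa$.
Function symbols are interpreted as partial maps.
A Horn formula is a conjunction of equations and relational atoms.
An atom can hold only if its terms are defined, and $\tau\dn$ abbreviates $\tau=\tau$.
A $\kappa$-ary partial Horn theory $\T$ is a set of implications between Horn formulas with fewer than $\kappa$ variables and conjuncts.
Morphisms of models are total maps that preserve the relations and the defined values of operations, and hence all Horn formulas.

The category $\PMod\T$ of models is locally presentable, and the functor of tuples satisfying a Horn formula $\varphi(\vec z)$ is represented by a model $\langle\vec z.\varphi\rangle$.
If a subset of a model is closed under the partial operations and carries the induced structure, then terms and Horn formulas are evaluated in it just as in the ambient model.
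In particular, it is again a model.

\subsection{Generalized algebraic theories}
A generalized algebraic theory \cite{Car86} consists of sort declarations $\Gamma_S\vdash S(\vec x)\ \mathsf{type}$, operator declarations $\Gamma_g\vdash g(\vec x):T_g$, and axioms.
As in \cite{KN26}, the axioms are equations between terms, not between types.
The syntactic category $\Cl(\T)$ has contexts as objects and well-typed lists of terms, modulo provable equality, as morphisms.

Every type in a context $\Gamma$ has the form $S(s)$ with $s\colon\Gamma\to\Gamma_S$.
Since no axiom equates types, provably equal types have the same symbol $S$ and the same morphism $s$.
Every term is either a variable or of the form $g(u)$, where the list $u$ represents a morphism $\Gamma\to\Gamma_g$.
Up to provable equality, its type is the declared type of the variable or $T_g[u]$, respectively.

The projection $(\Gamma,\,x:S(s))\to\Gamma$ is the pullback of $(\Gamma_S,\,y:S(\vec x))\to\Gamma_S$ along $s$.
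The \textit{display morphisms} are, up to isomorphism, the finite composites of such projections.
A \textit{model} is a functor $\Cl(\T)\to\Set$ preserving the terminal object $()$ and pullbacks of display morphisms.
By pasting and cancellation of pullback squares, it is enough to preserve the terminal object and the pullbacks just described, which is condition \eqref{eq:model}.
Models and natural transformations form the category $\Mod\Cl(\T)$.
As the category of models of a finite-limit sketch, it is locally finitely presentable and has pointwise limits \cite[Chapter~1]{AR94}.

\end{document}
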